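\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\poly}{poly}

\title{Zero-Error Pseudodeterministic Constructions\\ for Algebraic Properties in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A pseudodeterministic algorithm has \emph{zero error} if every run either returns one fixed solution or reports failure. Oliveira and Santhanam gave such constructions for all dense easy properties, in subexponential time and on infinitely many input lengths. Chen, Lu, Oliveira, Ren and Santhanam reached polynomial time, but their algorithm can err.

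We obtain zero error and polynomial time together, unconditionally, for the constructions that come from the Schwartz--Zippel lemma. Let $\{p_n\}$ be any family of nonzero integer polynomials of polynomial degree that can be evaluated in polynomial time. We give an explicit polynomial-time algorithm that finds a canonical non-root of $p_n$ with high probability for every large $n$, and that has zero error for infinitely many $n$. On those lengths, a deterministic algorithm turns \emph{every} non-root of a polynomially larger member of the family into the \emph{same} non-root of $p_n$.

The algorithm uses only evaluations of the polynomials. In that model, we show that exponentially many evaluations are needed both for a deterministic construction that works infinitely often and for a zero-error construction that works on all lengths. The method does not extend to arbitrary dense properties, and the zero-error question for primes remains open.
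\end{abstract}

\section{Introduction}

A nonzero polynomial of low degree is nonzero at almost every point, but can we efficiently agree on one such point? Many existence proofs have this form. One shows that some determinant, resultant or discriminant does not vanish identically, and concludes that a random choice of parameters gives the desired object. A deterministic algorithm for making the choice is known only in special cases.

Gat and Goldwasser \cite{GG11} proposed asking instead for a \emph{pseudodeterministic} algorithm, one that may toss coins but returns the same answer on most runs. Finding a non-root was one of their first examples. Fix the variables one at a time, giving each the least value that leaves the polynomial nonzero, and use a randomized identity test for each decision. This algorithm can err. An unlucky test takes a nonzero polynomial for zero, and the run then ends at a different non-root with no sign that anything went wrong. For the same reason, a party who chooses the coins can influence the answer.

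A \emph{zero-error} algorithm has neither defect: whatever its coins, it returns the canonical solution or nothing. The coins of a successful run then prove that the output is canonical. Oliveira and Santhanam \cite{OS17} achieved this for the primes, and for every dense property in $\mathsf P$, in time $2^{n^\varepsilon}$ on infinitely many input lengths. They noted that their parameters could be improved somewhat, but apparently not to polynomial time. Polynomial time was reached by Chen, Lu, Oliveira, Ren and Santhanam \cite{CLORS23}, at the price of bounded error. To our knowledge, no general polynomial-time construction with zero error was known, even for non-roots of polynomials.

\subsection{Main Results}

Call a family $\{p_n\}$ of nonzero integer polynomials \emph{explicit} if the number of variables, the degree and the bit length of the coefficients of $p_n$ are polynomial in $n$, and $p_n$ can be evaluated at integer points in polynomial time (Definition~\ref{d:explicit}). We do not require small arithmetic circuits.

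\begin{theorem}\label{t:main}
For every explicit family $\{p_n\}$ there are points $x_n$ with $p_n(x_n)\ne0$, and a randomized polynomial-time algorithm $A$, such that:
\begin{enumerate}
\item For every large $n$, $A(1^n)$ outputs $x_n$ with probability at least $1-2^{-n}$. Any other output is $\perp$ or a non-root of $p_n$.
\item For infinitely many $n$, every computation path of $A(1^n)$ outputs $x_n$ or $\perp$.
\end{enumerate}
Each coordinate of $x_n$ is a nonnegative integer bounded by the degree of $p_n$ in the corresponding variable.
\end{theorem}

The new part is item 2. On those lengths, repeating $A$ until it gives an answer produces $x_n$ with probability $1$ in expected polynomial time. The algorithm is written down explicitly from an evaluation procedure for the family, although we cannot say which lengths satisfy item 2.

Theorem~\ref{t:main} comes from a statement about deterministic algorithms. Randomness is needed only to find some solution at a larger length, and it does not matter which one.

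\begin{theorem}\label{t:generic}
For every explicit family $\{p_n\}$ there are an integer $\alpha\ge2$, non-roots $x_n$ of $p_n$, and a deterministic polynomial-time algorithm $B$ such that, for infinitely many $n$,
\[
B(1^n,y)=x_n\qquad\text{for every integer point $y$ with }p_{n^\alpha}(y)\ne0 .
\]
\end{theorem}

Section~\ref{s:apps} gives applications to symbolic matrices and to algebraic natural proofs.

One would like to remove the randomness from Theorem~\ref{t:main}, or to have zero error on all lengths. Neither is possible for algorithms that, like ours, only evaluate the polynomials. In the next theorem the input is an arbitrary sequence of nonzero multilinear polynomials $p_n\in\Q[x_1,\dots,x_n]$, given by an evaluation oracle. The task on input $1^n$ is to find a non-root of $p_n$, and only queries are counted.

\begin{theorem}\label{t:blackbox}
In the evaluation model:
\begin{enumerate}
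\item One algorithm making $\poly(n)$ queries satisfies both items of Theorem~\ref{t:main} for every sequence.
\item For every deterministic algorithm making at most $2^{n-2}$ queries, there is a sequence on which it fails for all $n\ge2$.
\item For every randomized algorithm making at most $2^{n/2}-2$ queries for large $n$, there is a sequence on which, for infinitely many $n$, it is not a zero-error pseudodeterministic construction.
\end{enumerate}
\end{theorem}

\subsection{Related Work}

The non-roots of an explicit polynomial in a large enough grid form a dense easy property, so the method of \cite{OS17} applies to them and runs in subexponential time. That method eliminates error through the easy witness technique of Kabanets \cite{Kab01}: if a dense property has no simple members, then each of its members is a certificate of hardness. We use the same principle. In algebraic form it underlies the algebraic natural proofs of \cite{FSV18,GKSS17}. Proofs that certify a canonical solution were studied by Goldwasser, Grossman and Holden \cite{GGH18}.

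The idea of running a win-win argument along a chain of lengths $n,n^\alpha,n^{\alpha^2},\dots$ is due to \cite{CLORS23}. There, the failure of a generator gives a randomized learning algorithm, and this is the source of the error. In our chain, the failure of a generator gives an identity test that cannot err.

Our identity test substitutes the derivatives of a univariate polynomial for the variables. This is the univariate case of the generator of Guo, Kumar, Saptharishi and Solomon \cite{GKSS19}. Its analysis, by passing to a nonsingular differential equation and solving it in power series, follows their work and Kopparty's decoder for multiplicity codes \cite{Kop15}. What we add is a different use of the solution. We count its free parameters, and turn it into the generator for the next length.

Deterministic identity tests for general circuits that run in polynomial or quasipolynomial time are known under hardness assumptions \cite{KI04,GKSS19,AKT25}. The recent unconditional test for low degree in \cite{CGGM26} saves a constant factor in the exponent. Our results need no assumption, but they concern the search problem for uniform families, and do not give a worst-case identity test.

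\subsection{Techniques}

\noindent\textbf{Theorems~\ref{t:main} and~\ref{t:generic}} (Zero-error construction). Suppose we have a short list of polynomial maps $g$ in $s$ variables, and $P=p_n\circ g$ is nonzero for one of them. We can find a canonical non-root of $P$ if we can test its restrictions for identity without error. Let $N=n^\alpha$. We read a non-root $y$ of $p_N$ as a univariate polynomial $f_y$, and test a restriction by substituting $f_y,f_y',f_y'',\dots$ for its free variables.

If this test gives a wrong answer, then $f_y$ satisfies an algebraic differential equation. It is therefore determined by the initial conditions and by the parameters of the equation, which are $s$ numbers in all. More precisely, $y$ lies in the image of one of a few efficiently computable polynomial maps $\Phi$ in $s+3$ variables, and the number of variables does not grow with $N$. If $p_N$ vanishes on the images of all these maps, no non-root of $p_N$ can mislead the test, and we have a zero-error construction at length $n$. Otherwise some $\Phi$ is a generator for $p_N$.

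The new generator has more variables than the old one. However, we can afford to try all small values for \emph{four} of its variables. This multiplies the length of the list by a fixed polynomial in $N$, and all earlier costs are already at most $N$. So we arrive at length $N$ with a list of polynomial size and only $s-1$ variables. If the test never becomes exact along the chain, the variables run out, and the list contains a non-root outright.

\medskip
\noindent\textbf{Theorem~\ref{t:blackbox}} (Evaluation model). The upper bound is the same algorithm. The deterministic lower bound is a dimension count. The zero-error lower bound is a linear-algebraic version of the certificate argument of Blum and Impagliazzo \cite{BI87}.

\subsection{Scope: Algebraic versus Boolean}

The natural goal after \cite{OS17,CLORS23} is a zero-error polynomial-time construction for \emph{every} dense easy property, and in particular for the primes. We do not achieve this. Our argument relies on the fact that $p_N\circ\Phi$ is again a polynomial of low degree, so that the next length presents another identity testing problem. A Boolean property may instead meet the set of misleading certificates in a few isolated points. These points spoil the test, and selecting one of them canonically seems to require certifying that an exponentially large set contains no member of the property.

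There is a second difference. On the lengths where it fails, the algorithm of \cite{OS17} gives no output. On the lengths outside item 2 of Theorem~\ref{t:main}, ours is only guaranteed to have bounded error.

\section{Preliminaries}

\subsection{Basic Definitions and Notation}

\noindent\textbf{Polynomials.} The norm $\|P\|$ of a polynomial is the sum of the absolute values of its coefficients. For a polynomial map $G$, we let $\deg G$ and $\|G\|$ be the maxima over its coordinates. An integer point has \emph{height} at most $b$, where $b\ge1$, if its coordinates have absolute value at most $2^b$. A map in zero variables is a point.

\medskip
\noindent\textbf{Bounded Maps.} Time is measured in bit operations on a random access machine. Fix a constant $\kappa\ge3$. For an integer $\lambda\ge2$, a polynomial map $G$ with integer coefficients, given with an evaluation procedure, is \emph{$\lambda$-bounded} if
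\begin{itemize}
\item it has at most $\lambda$ inputs and at most $\lambda$ outputs, $\deg G\le\lambda$, and $\|G\|\le2^\lambda$;
\item the procedure takes at most $\lambda b^\kappa$ steps on points of height at most $b$.
\end{itemize}

\begin{definition}\label{d:explicit}
A family $\{p_n\}_{n\ge2}$ of nonzero polynomials $p_n\in\Z[x_1,\dots,x_{v(n)}]$ is \emph{explicit} if $v(n)$ is computable in time $\poly(n)$, and there are integers $c\ge1$ and $\kappa\ge3$ and a single evaluation algorithm under which every $p_n$ is $n^c$-bounded.
\end{definition}

By adding unused variables we may assume that $v(n)\ge n$.

\medskip
\noindent\textbf{Zero Error.} A randomized algorithm is a \emph{zero-error pseudodeterministic construction at length $n$} if there is a non-root $x_n$ of $p_n$ such that, on input $1^n$, every computation path outputs $x_n$ or $\perp$, and some path outputs $x_n$. Our algorithm outputs $x_n$ with high probability. Our lower bound needs only this weak definition.

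\subsection{Technical Results}

We use the following standard facts.

\begin{fact}[\cite{Sch80,Zip79}]\label{f:sz}
Let $P\ne0$ have degree at most $D$.
\begin{enumerate}
\item If the coordinates of $y$ are independent and uniform in a finite set $S\subseteq\Q$, then $\Pr[P(y)=0]\le D/|S|$.
\item Any chosen set of variables can be given values in $\{0,\dots,D\}$ so that $P$ remains nonzero.
\end{enumerate}
\end{fact}

\begin{fact}\label{f:norm}
We have $\|PQ\|\le\|P\|\,\|Q\|$, $\|\partial P/\partial x_i\|\le(\deg P)\|P\|$, and $\|P\circ G\|\le\|P\|\max(1,\|G\|)^{\deg P}$. A $\lambda$-bounded map sends points of height at most $b$ to points of height at most $2\lambda b$.
\end{fact}

\section{Zero-Error Constructions}

\subsection{Conditional Constructions}

For $y=(y_0,\dots,y_{v-1})\in\Q^v$, put
\[
f_y(t)=\sum_{k=0}^{v-1}y_k\,\frac{t^k}{k!}.
\]
Let $P\in\Q[x_1,\dots,x_s]$. For $0\le r\le s$ and $a\in\Q^r$, write $P_a$ for the restriction $P(a,x_{r+1},\dots,x_s)$, and define
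\[
P_a[y](t)=P\bigl(a,\,f_y(t),\,f_y'(t),\,\dots,\,f_y^{(s-r-1)}(t)\bigr)\in\Q[t].
\]
When $r=s$, this is the constant $P(a)$. The \emph{$y$-test} declares $P_a$ to be nonzero exactly when $P_a[y]\ne0$.

Suppose that $P$ is $\lambda$-bounded and that $a$ and $y$ are integer points. Then the test runs in deterministic time polynomial in $\lambda$, $v$ and the heights of $a$ and $y$. Indeed, $P_a[y]$ has degree at most $\lambda v$, so it suffices to evaluate it at $t=h\cdot v!$ for $h=0,\dots,\lambda v$. At these points all derivatives of $f_y$ are integers.

The test is always right when $P_a=0$. We call $y$ \emph{misleading for $P$} if there are $r$ and $a\in\Q^r$ with $P_a\ne0$ and $P_a[y]=0$. The main lemma says that the misleading points can be parametrized with few variables, however large $v$ is.

\begin{lemma}\label{l:param}
Let $P\in\Q[x_1,\dots,x_s]$ have degree at most $\lambda$, where $\lambda\ge2$ and $1\le s,v\le\lambda$. There is a list of at most $\lambda^3$ polynomial maps $\Phi\colon\Q^{s+3}\to\Q^v$ such that:
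\begin{enumerate}
\item Every $y\in\Q^v$ that is misleading for $P$ is in the image of some $\Phi$.
\item Each $\Phi$ has degree at most $4\lambda^2$, and a single procedure evaluates it from its index using $O(\lambda^4)$ evaluations of $P$.
\item If $P$ is $\lambda$-bounded, each $\Phi$ is $\lambda^{c_1}$-bounded, where $c_1$ depends only on $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{The maps.} There is one map for each triple of integers $(r,j,e)$ with $0\le r<s$, $0\le j<s-r$ and $0\le e<\lambda$. Rename the variables of $P$ as
\[
(x_1,\dots,x_s)=(a,\,z_0,\dots,z_j,\,a'),
\]
where $a$ has $r$ entries and $a'$ has $s-r-j-1$ entries. Put
\[
F=\frac{\partial^eP}{\partial z_j^e},\qquad S=\frac{\partial F}{\partial z_j}.
\]
Introduce further variables $z_{j+1},z_{j+2},\dots$. Let $\delta$ be the derivation with $\delta z_i=z_{i+1}$ for all $i\ge0$, and with $\delta$ zero on the entries of $a$ and $a'$. By induction on $k\ge1$,
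\begin{equation}\label{e:delta}
\delta^kF=S\,z_{j+k}+R_k(a,a',z_0,\dots,z_{j+k-1})
\end{equation}
for a polynomial $R_k$ in the indicated variables.

Take three more variables $w,\tau,\omega$. Define polynomials $Z_0,Z_1,\dots$ by $Z_i=z_i$ for $i\le j$, and
\[
Z_{j+k}=-w\,R_k(a,a',Z_0,\dots,Z_{j+k-1})\qquad(k\ge1).
\]
The map $\Phi$ has the $s+3$ inputs $a,z_0,\dots,z_j,a',w,\tau,\omega$. Its coordinates are
\begin{equation}\label{e:phi}
\Phi_k=\omega\sum_{m=k}^{v-1}\frac{v!}{(m-k)!}\,(-\tau)^{m-k}\,Z_m\qquad(0\le k<v).
\end{equation}

\medskip
\emph{Coverage.} Let $y$ be misleading, as witnessed by $a\in\Q^r$, and write $f=f_y$. Necessarily $r<s$. Let $j\ge0$ be least such that
\[
P\bigl(a,f,f',\dots,f^{(j)},x_{r+j+2},\dots,x_s\bigr)
\]
is the zero polynomial in $t$ and the remaining variables. Such a $j$ exists, since $j=s-r-1$ qualifies. By minimality of $j$, or by $P_a\ne0$ if $j=0$, there are rational values $a'$ for which
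\[
U(t,z)=P\bigl(a,f,\dots,f^{(j-1)},z,a'\bigr)
\]
is nonzero. As a polynomial in $z$ over $\Q(t)$, it has degree at most $\lambda$ and has $f^{(j)}$ as a root. Let $e+1$ be the multiplicity of this root, so that $0\le e<\lambda$. Since the characteristic is zero, the polynomials $F$ and $S$ of the triple $(r,j,e)$ satisfy
\[
F\bigl(a,f,\dots,f^{(j)},a'\bigr)=0,\qquad
\sigma(t):=S\bigl(a,f,\dots,f^{(j)},a'\bigr)\ne0 .
\]
Choose $\tau\in\Q$ with $\sigma(\tau)\ne0$. Set $z_i=f^{(i)}(\tau)$ for $i\le j$, and set $w=1/\sigma(\tau)$ and $\omega=1/v!$. Differentiating the first identity $k$ times and using \eqref{e:delta} gives
\[
\sigma(\tau)\,f^{(j+k)}(\tau)+R_k\bigl(a,a',f(\tau),\dots,f^{(j+k-1)}(\tau)\bigr)=0 .
\]
By induction, $Z_m$ takes the value $f^{(m)}(\tau)$ for every $m$. Now \eqref{e:phi} is the Taylor expansion of $f^{(k)}(0)=y_k$ around $\tau$. So $y$ is in the image of $\Phi$.

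\medskip
\emph{Degree.} Give $z_{j+i}$ weight $i$ for $i\ge1$, and give all other variables weight $0$. The derivation $\delta$ does not increase degree, and it increases weight by at most $1$. Hence a monomial of $R_k$ has degree at most $\lambda$ and weight at most $k$. Let its factors of positive weight, with repetition, be $z_{j+i_1},\dots,z_{j+i_q}$. Each $i_h$ is at most $k-1$, and their sum is at most $k$. Considering the cases $q=0$, $q=1$ and $q\ge2$, we get
\begin{equation}\label{e:weight}
\sum_{h=1}^q(2i_h-1)\le2k-2 .
\end{equation}
It follows by induction that
\[
\deg Z_{j+k}\le1+\lambda+(2k-2)(\lambda+1)=(2k-1)(\lambda+1).
\]
Thus $\deg Z_m\le3\lambda^2$ for $m<v$, and $\deg\Phi\le1+\lambda+3\lambda^2\le4\lambda^2$.

\medskip
\emph{Evaluation.} We compute the values of $Z_{j+1},\dots,Z_{v-1}$ in order. Suppose that $Z_0,\dots,Z_{j+k-1}$ are known, and let $\varphi(t)=\sum_{m<j+k}Z_mt^m/m!$. Since $\varphi^{(j+k)}(0)=0$, equation \eqref{e:delta} gives
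\[
R_k(a,a',Z_0,\dots,Z_{j+k-1})=\frac{d^k}{dt^k}\bigg|_{t=0}F\bigl(a,\varphi(t),\dots,\varphi^{(j)}(t),a'\bigr).
\]
The polynomial being differentiated has degree at most $\lambda v$, and we interpolate it from the points $t=h\cdot v!$, for $h=0,\dots,\lambda v$. Each value of $F$ is obtained from $\lambda+1$ values of $P$, by interpolation in $z_j$ at $0,\dots,\lambda$. Finally we apply \eqref{e:phi}. The total number of evaluations of $P$ is at most $v(\lambda v+1)(\lambda+1)=O(\lambda^4)$.

\medskip
\emph{Size and time.} Now let $P$ be $\lambda$-bounded. All the polynomials above have integer coefficients. By Fact~\ref{f:norm} and the product rule, for $k<v$ we have
\[
\|R_k\|\le\|\delta^kF\|\le\lambda^{k+e}\,2^\lambda\le K:=2^{3\lambda^2}.
\]
By \eqref{e:weight} and induction, $\|Z_{j+k}\|\le K\cdot K^{2k-2}=K^{2k-1}$. Therefore $\|\Phi\|\le v\cdot v!\cdot K^{2v}\le2^{7\lambda^3}$.

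On an integer input of height at most $b$, the values $Z_m$ are thus integers of height $O(\lambda^3b)$. The procedure evaluates $P$ only at integer points of height $\lambda^{O(1)}b$, because all derivatives of $\varphi$ are integers at multiples of $v!$. The rest of its work consists of $\lambda^{O(1)}$ operations on rational numbers with $\lambda^{O(1)}b$ bits, each taking at most cubic time. All implied constants are absolute. As $\kappa\ge3$, the total time is $\lambda^{O(\kappa)}b^\kappa$.
\end{proof}

Fix an explicit family $\{p_n\}$, with constants $c$ and $\kappa$. A list $\G$ of polynomial maps into $\Q^{v(n)}$ \emph{hits} $p_n$ if $p_n\circ g\ne0$ for some $g\in\G$. Suppose we are given such a list, a bound $D$ on the degrees of the polynomials $p_n\circ g$, and a point $y$. We search for a non-root as follows.

\begin{quote}
\textbf{Procedure} $\mathsf{Search}(\G,y)$.
\begin{enumerate}
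\item Find the first $g\in\G$ for which the $y$-test declares $P=p_n\circ g$ to be nonzero. Let $s$ be its number of variables.
\item For $r=1,\dots,s$, let $a_r$ be the least element of $\{0,\dots,D\}$ for which the $y$-test declares $P_{(a_1,\dots,a_r)}$ to be nonzero.
\item Put $x=g(a_1,\dots,a_s)$. For $k=1,\dots,v(n)$, replace the $k$th coordinate of $x$ by the least nonnegative integer that keeps $p_n(x)\ne0$. Output $x$.
\end{enumerate}
If step 1 or step 2 finds no candidate, output $\perp$.
\end{quote}

The last test made before step 3 is an evaluation of $P$ at a point, so step 3 starts at a non-root of $p_n$. Each replacement in step 3 is then at most the degree of $p_n$ in that variable. In particular, every output other than $\perp$ is a non-root.

The \emph{ideal run} is the same procedure with every test answered correctly. It does not depend on $y$. If $\G$ hits $p_n$, the ideal run outputs a point, by Fact~\ref{f:sz}.

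\begin{lemma}\label{l:search}
Suppose that $\G$ hits $p_n$, and let $g$ be its first map with $P=p_n\circ g\ne0$. Let $P$ have $s$ variables.
\begin{enumerate}
\item If $y$ is not misleading for $P$, then $\mathsf{Search}(\G,y)$ follows the ideal run.
\item If $y$ is uniform in $S^v$, with $S\subseteq\Z$ finite and $v\ge s$, then $\mathsf{Search}(\G,y)$ follows the ideal run with probability at least $1-(s+1)D/|S|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Tests on zero polynomials are always answered correctly. The ideal run tests exactly $s+1$ nonzero polynomials, and all of them are restrictions of $P$. This proves item 1. For item 2, note that $P_a[y](0)=P_a(y_0,\dots,y_{s-r-1})$. Apply Fact~\ref{f:sz} to each of these $s+1$ restrictions.
\end{proof}

\subsection{Unconditional Constructions that Work Infinitely Often}\label{s:chain}

We now define the chain of generators. Two constants $C$ and $\alpha$ will be chosen below, in that order. Let $m\ge2$, and put
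\[
n_i=m^{\alpha^i},\qquad s_i=v(m)-i\qquad(0\le i\le v(m)).
\]
We construct lists $\G_i$ of maps $\Q^{s_i}\to\Q^{v(n_i)}$. The list $\G_0$ contains only the identity map.

Suppose that $\G_i$ has been defined and that $s_i\ge1$. Write $N=n_{i+1}$ and $\lambda=N^c$. For each $g\in\G_i$, apply Lemma~\ref{l:param} to $P=p_{n_i}\circ g$, with this $\lambda$ and with $v=v(N)$. For each resulting map $\Phi$, substitute values from $\{0,\dots,4\lambda^3\}$ for its last four variables in all possible ways. The maps obtained have $s_i+3-4=s_{i+1}$ variables. They form $\G_{i+1}$, ordered lexicographically by the choices made.

The next lemma shows that Lemma~\ref{l:param} does apply. It also shows that the cost stays below a fixed polynomial in $n_i$, although the number of levels is unbounded.

\begin{lemma}\label{l:cost}
There are integers $C$ and $\alpha\ge\max(C,2)$, depending only on $c$ and $\kappa$, such that for all $m$ and $i$:
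\begin{enumerate}
\item $\G_i$ has at most $n_i^C$ members, each of which is $n_i^C$-bounded;
\item $p_{n_i}\circ g$ is $n_i^\alpha$-bounded for every $g\in\G_i$.
\end{enumerate}
The lists can be enumerated, and their members evaluated, by a single algorithm.
\end{lemma}

\begin{proof}
Consider one application of Lemma~\ref{l:param} to a $\lambda$-bounded polynomial, followed by the substitution of four values. It produces at most $\lambda^3(4\lambda^3+1)^4$ maps. The substitution multiplies the norm by at most $(4\lambda^3)^{4\lambda^2}$, and it raises the height of an input from $b$ to at most $b+\log_2(4\lambda^3)$. So there is a constant $c_2$, depending only on $\kappa$, such that at most $\lambda^{c_2}$ maps are produced and each is $\lambda^{c_2}$-bounded. Choose $C\ge c(c_2+1)$ large enough that the identity map on $v(n)$ variables is $n^C$-bounded for all $n\ge2$.

Next let $g$ be any $n^C$-bounded map into $\Q^{v(n)}$. By Fact~\ref{f:norm}, the polynomial $p_n\circ g$ has degree at most $n^{c+C}$ and norm at most $2^{2n^{c+C}}$. It can be evaluated in time
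\[
O\bigl(n^Cb^\kappa+n^c(2n^Cb)^\kappa\bigr).
\]
Choose $\alpha\ge C$ so that all such polynomials are $n^\alpha$-bounded, for every $n\ge2$. Then item 1 implies item 2.

Item 1 holds for $i=0$. Suppose that it holds for $i$. Each $p_{n_i}\circ g$ is then $N$-bounded, where $N=n_i^\alpha$, and hence $\lambda$-bounded for $\lambda=N^c$. Also $v(N)\le\lambda$. The members of $\G_{i+1}$ are therefore $\lambda^{c_2}$-bounded, and $\lambda^{c_2}\le N^C$. Their number is at most
\[
n_i^C\,\lambda^{c_2}\le N^{1+cc_2}\le N^C .
\]

Finally, a member of $\G_i$ is named by its sequence of choices $(r,j,e)$ and substituted values, one such tuple for each level. The numbers $n_0,\dots,n_i$ and $v(n_0),\dots,v(n_i)$ are computed once at the start. One recursive program then evaluates any member from its name, using the procedure of Lemma~\ref{l:param} at each level.
\end{proof}

The win-win step is now short.

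\begin{lemma}\label{l:winwin}
For every $m\ge2$ there is an $i\le v(m)$ such that $\G_i$ hits $p_{n_i}$ and, for every $g\in\G_i$, no rational non-root of $p_{n_i^\alpha}$ is misleading for $p_{n_i}\circ g$.
\end{lemma}

\begin{proof}
The list $\G_0$ hits $p_m$, since $p_m\ne0$. Let $i\le v(m)$ be the largest index for which $\G_i$ hits $p_{n_i}$. If $i=v(m)$, the polynomials $p_{n_i}\circ g$ are constants, and no point is misleading for them.

Otherwise $\G_{i+1}$ does not hit $p_N$, where $N=n_i^\alpha$. Let $\Phi$ be any of the maps obtained from Lemma~\ref{l:param} at this level. The degree of $p_N\circ\Phi$ is at most $\lambda\cdot4\lambda^2$. If this polynomial were nonzero, then by Fact~\ref{f:sz} it would remain nonzero under one of our substitutions, and $\G_{i+1}$ would hit $p_N$. So $p_N\circ\Phi=0$ for every such $\Phi$. Each misleading point lies in the image of some $\Phi$, and is therefore a root of $p_N$.
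\end{proof}

\begin{theorem}[Quantitative form of Theorems~\ref{t:main} and~\ref{t:generic}]\label{t:full}
There are points $x_n$ and algorithms $A$ and $B$ as in Theorems~\ref{t:main} and~\ref{t:generic}, such that the following holds. For every $m\ge2$ that is not a perfect $\alpha$th power, at least one of the lengths
\[
m,\ m^\alpha,\ m^{\alpha^2},\ \dots,\ m^{\alpha^{v(m)}}
\]
satisfies both the conclusion of Theorem~\ref{t:generic} and item 2 of Theorem~\ref{t:main}.
\end{theorem}

\begin{proof}
Every $n\ge2$ can be written uniquely as $m^{\alpha^i}$ with $i\ge0$ and $m$ not a perfect $\alpha$th power. If $i\le v(m)$, let $\mathcal L_n$ be the list $\G_i$ of the chain starting at $m$, followed by the identity map on $v(n)$ variables. Otherwise let $\mathcal L_n$ contain only the identity map. In both cases $\mathcal L_n$ hits $p_n$.

Put $N=n^\alpha$. By Lemma~\ref{l:cost} and its proof, $p_n\circ g$ is $N$-bounded for every $g\in\mathcal L_n$. We run $\mathsf{Search}$ with $D=N$. Let $x_n$ be the output of the ideal run on $\mathcal L_n$. It is a non-root of $p_n$ whose coordinates are bounded as claimed. Define
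\[
B(1^n,y)=\mathsf{Search}(\mathcal L_n,y)\qquad\text{for }y\in\Z^{v(N)} .
\]
By Lemma~\ref{l:cost}, $B$ runs in time polynomial in $n$ and the length of $y$.

Fix $m$, take $i$ from Lemma~\ref{l:winwin}, and let $n=n_i$. The first map $g\in\mathcal L_n$ with $p_n\circ g\ne0$ belongs to $\G_i$, and no non-root of $p_N$ is misleading for $p_n\circ g$. By Lemma~\ref{l:search}, $B(1^n,y)=x_n$ for every integer non-root $y$ of $p_N$. There are infinitely many choices of $m$, so this proves Theorem~\ref{t:generic}.

The algorithm $A(1^n)$ chooses $y$ uniformly from $\{0,\dots,2^N-1\}^{v(N)}$. It outputs $\perp$ if $p_N(y)=0$, and otherwise it outputs $B(1^n,y)$. On the lengths just found, every path outputs $x_n$ or $\perp$.

Finally, consider an arbitrary length $n$. Every map in $\mathcal L_n$ has at most $N\le v(N)$ variables. By Fact~\ref{f:sz} and Lemma~\ref{l:search}, the probability that $A(1^n)$ does not output $x_n$ is at most
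\[
\frac{N^c+(N+1)N}{2^N},
\]
which is less than $2^{-n}$ for large $n$. Every output of $\mathsf{Search}$ is $\perp$ or a non-root. This proves Theorem~\ref{t:main}.
\end{proof}

\subsection{Applications}\label{s:apps}

Theorem~\ref{t:main} applies to any object whose defining property follows from the nonvanishing of an explicit polynomial. Here are two instances.

\begin{corollary}
Let $M_n(x)$ be an $n\times n$ matrix of affine forms with integer coefficients, whose rank over $\Q(x)$ is at least $r(n)$. Suppose that $M_n$ and $r(n)$ are computable in time $\poly(n)$. Then a polynomial-time algorithm constructs a canonical integer point $a_n$ with $\operatorname{rank}M_n(a_n)\ge r(n)$, with zero error for infinitely many $n$.
\end{corollary}

\begin{proof}
Let $U$ and $V$ be matrices of new variables, of shapes $r(n)\times n$ and $n\times r(n)$. The family $p_n=\det(UM_n(x)V)$ is nonzero and explicit. The $x$-part of any non-root has the required rank.
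\end{proof}

An \emph{algebraic natural proof} against a class of polynomials is a nonzero polynomial that vanishes on the coefficient vectors of all members of the class \cite{FSV18,GKSS17}. Any non-root is the coefficient vector of a polynomial outside the class. Theorem~\ref{t:main} therefore gives the following.

\begin{corollary}
For each $n$, let $\mathcal C_n$ be a class of polynomials supported on a fixed set of $v(n)$ monomials. Suppose that $\{p_n\}$ is explicit and that $p_n$ is an algebraic natural proof against $\mathcal C_n$. Then a polynomial-time algorithm constructs the coefficients of a canonical polynomial on these monomials that lies outside $\mathcal C_n$, with zero error for infinitely many $n$.
\end{corollary}

\section{Zero Error in the Evaluation Model}

In this section $\{p_n\}$ ranges over all sequences of nonzero multilinear polynomials $p_n\in\Q[x_1,\dots,x_n]$. A query asks for the value of some $p_m$ at a rational point. On input $1^n$, an algorithm is a probability distribution over decision trees, whose leaves are labelled by $\perp$ or by points of $\Q^n$. We assume that it queries only indices $m\le\ell(n)$, for some function $\ell$. The multilinear polynomials in $n$ variables form a vector space of dimension $2^n$.

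\begin{proof}[Proof of Theorem~\ref{t:blackbox}]
\emph{Item 1.} The algorithm of Section~\ref{s:chain}, with $v(n)=n$ and $c=1$, accesses the family only by evaluation. Integrality and the bounds on the coefficients were used only to bound the running time. Items 1 and 2 of Lemma~\ref{l:param} hold for arbitrary rational coefficients.

Suppose that the members of $\G_i$ have degree at most $n_i^C$ and can be evaluated with at most $n_i^C$ queries. With $N=n_i^\alpha$, each $p_{n_i}\circ g$ then has degree at most $N$ and costs at most $N$ queries. So the members of $\G_{i+1}$ have degree at most $4N^2$ and cost $O(N^5)$ queries. For a large constant $C$, and for $\alpha\ge C+1$, these bounds and the bound on the size of the lists are maintained by induction. The proofs of Lemmas~\ref{l:search} and~\ref{l:winwin} and of Theorem~\ref{t:full} then apply without change.

\medskip
\emph{Item 2.} Set $p_1=1$, and define $p_2,p_3,\dots$ in order. At stage $n$, run the algorithm on $1^n$. Answer queries to $p_m$ truthfully if $m<n$. If $m\ge n$, answer $0$ and record that $p_m$ must vanish at the point queried. Record also that $p_n$ must vanish at the output, if there is one. At most
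\[
\sum_{m=2}^n(2^{m-2}+1)<2^n
\]
conditions have now been recorded for $p_n$, and all are homogeneous and linear. Let $p_n$ be a nonzero multilinear polynomial satisfying them. In the resulting sequence all the answers given are correct, and the algorithm never outputs a non-root.

\medskip
\emph{Item 3.} Fix a large $n$, and fix $p_m$ for all $m\ne n$. We claim that for some nonzero choice of $p_n$, the algorithm is not a zero-error pseudodeterministic construction at length $n$.

Suppose otherwise. Then each nonzero multilinear $p$ has a canonical output $x(p)$, with $p(x(p))\ne0$. Take a computation path that outputs $x(p)$. Let $S(p)$ consist of $x(p)$ and the points at which this path queries $p_n=p$. Then $|S(p)|\le k:=\lfloor2^{n/2}\rfloor-1$. Any multilinear $q$ that agrees with $p$ on $S(p)$ is nonzero and admits the same path, so $x(q)=x(p)$.

Let $V_0$ be the space of all multilinear polynomials. For $j=0,\dots,k$, choose a nonzero $q_j\in V_j$, and put
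\[
V_{j+1}=\{q\in V_j:\ q\text{ vanishes on }S(q_j)\}.
\]
These choices are possible, and $V_{k+1}\ne0$, because $k(k+1)<2^n$. Choose a nonzero $q^*\in V_{k+1}$, and write $S^*=S(q^*)$. Since $q^*$ vanishes at each $x(q_j)$, we have $x(q^*)\ne x(q_j)$ for all $j\le k$.

Let $W_j\subseteq\Q^{S^*}$ be the space of restrictions of members of $V_j$ to $S^*$. Suppose that $W_{j+1}=W_j$ for some $j\le k$. As $q^*-q_j\in V_j$, some $q\in V_{j+1}$ agrees with $q^*-q_j$ on $S^*$. Then $q_j+q$ agrees with $q_j$ on $S(q_j)$, and with $q^*$ on $S^*$. This forces $x(q_j)=x(q^*)$, which is false. Hence $W_0\supsetneq W_1\supsetneq\dots\supsetneq W_{k+1}$. This is impossible, since $\dim W_0\le k$, and the claim follows.

To obtain infinitely many failures, proceed in stages. Choose a large $n$ beyond every index fixed so far. Set $p_m=1$ for each unfixed index $m\ne n$ with $m\le\max(n,\ell(n))$, and choose $p_n$ by the claim. Later stages change nothing that the algorithm can query on input $1^n$.
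\end{proof}

\section{Further Directions}

\begin{enumerate}
\item Do the primes, or all dense properties in $\mathsf P$, have zero-error pseudodeterministic constructions in polynomial time on infinitely many lengths? Even a single-valued nondeterministic construction would be of interest.

\item Lemma~\ref{l:param} uses characteristic zero and polynomial degree. Does Theorem~\ref{t:main} hold over fields of small characteristic, or for arithmetic circuits of exponential degree?

\item Theorem~\ref{t:full} allows doubly exponential gaps between the lengths on which the algorithm has zero error. How short can the gaps be made? By Theorem~\ref{t:blackbox}, removing them entirely requires more than query access to arbitrary polynomials.
\end{enumerate}

\end{document}
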